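\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{
\par\noindent{\em #1}. }{\hfill\framebox(6,6){}\par\medskip}

\newcommand{\rk}{\mathop{\rm rank}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{On the number of Jordan blocks of size $p$\\
in irreducible representations of the classical groups:\\
a proof by divided powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
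Let $G$ be a classical algebraic group of rank $r$ in characteristic
$p>2$, and let $x$ be an element of order $p$ in a naturally embedded
subgroup of the same type and rank $m<r$. For $m$ and $r-m$ not too
small, Suprunenko gave a lower bound, linear in $r-m$, for the number
of Jordan blocks of size $p$ of $x$ in irreducible representations
with large enough highest weights. Her proof rests on two earlier
theorems, one on minimal polynomials and one on $p$-large
representations. A short proof that needs neither is given here. It is
based on a commutation rule for the divided powers of a nilpotent
element and treats all restricted highest weights at once.
\end{abstract}

This article contains a direct proof of the main theorem of
Suprunenko's paper \cite{Su01}. Throughout, $K$ is an algebraically
closed field of characteristic $p>2$ and $G$ is the simply connected
group of type $A_r$, $B_r$, $C_r$, or $D_r$ over $K$. We fix an element
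$x$ of order $p$ which, after conjugation, lies in a naturally embedded
subgroup $G_m$ of the same type and rank $m<r$. We assume that $r-m>1$
in type $A$ and $r-m>3$ in types $B$ and $D$, and put
\[
d=\begin{cases}
r-m & \text{in type $A$},\\
2(r-m) & \text{in types $B$, $C$, $D$}.
\end{cases}
\]

The size of a highest weight is measured as follows. Let $\tau_x$ be
the homomorphism from the weight lattice to $\mathbb{Z}$ that sends
each simple root to its label on the labelled Dynkin diagram of $x$.
Let $c_x$ be the sum of the labels, divided by $2$ in type $A$. If a
dominant weight is written as $\om=\sum_jp^j\om^j$ with $p$-restricted
$\om^j$, put $\sigma_x(\om)=\sum_j\tau_x(\om^j)$.

\begin{theorem}[Suprunenko]\label{mt}
Let $\phi$ be an irreducible rational representation of $G$ with
highest weight $\om$. If $\sigma_x(\om)\geq p-1+c_x$, then $\phi(x)$
has more than $d$ Jordan blocks of size $p$.
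\end{theorem}

In \cite{Su01} it is also assumed that $m>1$ in types $B$ and $D$; this
will not be needed. Below, $x$ is included in a one-parameter subgroup
$x(t)$ of a subgroup of type $A_1$, with $x=x(1)$. On any module we write
\[
x(t)=\sum_{k\geq0}t^kE_k .
\]
The operators $E_k$ are the divided powers of the title.
Theorem~\ref{mt} follows quickly from the next statement, in which $k$
is not required to be less than $p$.

\begin{proposition}\label{mp}
Let $M$ be an irreducible $G$-module with $p$-restricted highest weight
$\om\neq0$, and let $n=\tau_x(\om)$. Then $E_kM\neq0$ for
$0\leq k\leq n$, and $\dim E_kM>d$ for $0\leq k\leq\max\{0,n-c_x\}$.
\end{proposition}

The proof in \cite{Su01} disposes of the $p$-large representations by
the estimates of \cite{Su97}. For the other restricted representations
it constructs composition factors for a product of two commuting
subgroups, with cases depending on the type and the highest weight, and
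applies to them the minimal polynomial theorem of \cite{Su96}. Tensor
products are handled through the Jordan form of a product of two
blocks. Proposition~2 of \cite{Su01} shows that the threshold $p-1+c_x$
cannot be lowered. Later work on large blocks concerns elements of
nonprime order \cite{Su13} and exceptional groups \cite{TZ}; we know of
no other proof of Theorem~\ref{mt}.

Two ideas are retained from \cite{Su01}: to grade a module by a
subgroup of type $A_1$ containing $x$, and to obtain the number $d$
from a subgroup commuting with $G_m$. The decomposition into levels for
a parabolic subgroup is also a familiar device; see \cite{Se}. The
results of \cite{Su96,Su97} and the construction of composition factors
are replaced by one observation: if $E_k$ vanishes, then $E_{k+1}$
commutes with a set of generators of the Lie algebra, and so vanishes
too. Thus the vanishing of $E_k$ bounds the weights of the subgroup of
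type $A_1$.

\section{Notation, preliminary facts and proofs}

All modules are rational and finite-dimensional, and $V$ is the natural
module of $G$. Apart from the basic theory of roots and highest
weights, three standard results are used.
\begin{itemize}
\item[(F1)] Unipotent elements of $GL(V)$, $Sp(V)$, or $O(V)$ with the
same Jordan form are conjugate in that group. Odd block sizes in
$Sp(V)$ and even block sizes in $O(V)$ have even multiplicity. The
labelled diagram is obtained by assigning the weights
$a,a-2,\dots,-a$ to each block of size $a+1$ and making the resulting
cocharacter dominant \cite[Chapter~3]{LS}.
\item[(F2)] (Curtis) An irreducible module with $p$-restricted highest
weight is irreducible for the Lie algebra. Hence it is generated from a
highest weight vector by the negative root vectors \cite[II.3.15]{Ja}.
\item[(F3)] (Steinberg) The irreducible module with highest weight
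$\sum p^j\om^j$, where the $\om^j$ are $p$-restricted, is the tensor
product of the $j$th Frobenius twists of the irreducible modules with
highest weights $\om^j$ \cite[II.3.17]{Ja}.
\end{itemize}
Let $\fg$ be $\mathfrak{gl}(V)$, $\mathfrak{sp}(V)$, or
$\mathfrak{so}(V)$ according to the type of $G$. In type $A$ we extend
irreducible modules to $GL(V)$, so that $\fg$ always acts on them.

Write $V=V'\oplus V''$, where $V'$ is the natural module of $G_m$ and
$G_m$ acts trivially on $V''$. Then $\dim V''=d$. Let $H\subset G$ be
the subgroup of type $A_{d-1}$, $C_{d/2}$, or $D_{d/2}$ that acts
naturally on $V''$ and trivially on $V'$. It commutes with $G_m$, and
\begin{equation}\label{dim}
\text{an $H$-module with a nonzero weight has dimension at least $d$.}
\end{equation}
Indeed, the Weyl group orbit of a nonzero weight is at least as large
as that of some fundamental weight. The latter has size $\binom di$
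with $0<i<d$, or $2^i\binom{d/2}{i}$ with $0<i\leq d/2$, or $2^{d/2-1}$;
the last value occurs only in the orthogonal case, where $d\geq8$.

Put $\Gamma=SL_2(K)$. For $a<p$ the $\Gamma$-module $S^aK^2$ is
irreducible, has an invariant form of sign $(-1)^a$, and is a single
Jordan block for every unipotent element other than $1$. So (F1) gives
a homomorphism $\Gamma\to G_m$, with
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)\mapsto x(t)$
and $x(1)=x$, under which $V'$ and $V''$ are direct sums of such
modules. We call these summands \emph{blocks}. If $V$ carries a form,
we choose them so that $V$ is an orthogonal sum of nondegenerate blocks
and of dual pairs of totally isotropic blocks, the blocks in $V''$ being
isotropic lines.

By (F1), the largest $\Gamma$-weight of the irreducible $G$-module with
highest weight $\om$ is $\tau_x(\om)$. It is positive if $\om\neq0$,
since $x$ then acts nontrivially. The largest $\Gamma$-weight of $V$ is
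$c_x$. To see this, note that in the usual notation the sum of the
simple roots is $\ep_1-\ep_{r+1}$, $\ep_1$, $\ep_1+\ep_r$, or
$\ep_1+\ep_{r-1}$ in types $A$, $B$, $C$, $D$ respectively. Here
$\tau_x(\ep_{r+1})=-\tau_x(\ep_1)$ in type $A$, and $\tau_x(\ep_i)=0$
for $i>m$ in the other types.

Let $e,h,f$ be the standard basis of the Lie algebra of $\Gamma$; the
same letters denote their images. On a $\Gamma$-module $N$ the operator
$E_k$ raises weights by $2k$, and $e^k=k!\,E_k$. We have
\begin{equation}\label{top}
E_nN\neq0\quad\text{if $n$ is the largest weight of $N$},
\end{equation}
because the irreducible submodule of $S^nK^2$ is a composition factor
of $N$, and there $E_n$ takes a lowest weight vector to a highest one.
Also
\begin{equation}\label{rank}
\rk\,(x-1)^k\geq\rk E_k\quad\text{for $k<p$}.
\end{equation}
For if $u_i$ are weight vectors with $E_ku_i$ linearly independent,
then the vectors $(x-1)^ku_i$ have lowest weight components
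$k!\,E_ku_i$, so they are linearly independent as well.

For $Y$ in $\End N$ or in $\fg$ put $Y(t)=x(t)Yx(t)^{-1}$. Call $Y$
\emph{fixed} if $Y(t)=Y$ for all $t$. Call it \emph{small} if it has
$\Gamma$-weight $0$ and the polynomial $Y(t)$ has degree at most
$\min\{3,p-1\}$. Fixed elements commute with every $E_k$. The first
assertion of the next lemma is a classical formula.

\begin{lemma}\label{comm}
On any $\Gamma$-module $N$ one has $[E_{k+1},f]=(h-k)E_k$. If $E_kN=0$,
then $E_{k+1}$ commutes with $f$ and with all small $Y\in\End N$.
\end{lemma}

\begin{proof}
Put $E_j=0$ for $j<0$. Let $Y(t)=Y+tY_1+t^2Y_2+t^3Y_3$. Expanding
$Y(s+t)$ gives $Y_1(t)=Y_1+2tY_2+3t^2Y_3$ and $Y_2(t)=Y_2+3tY_3$.
Comparing coefficients in $x(t)Z=Z(t)x(t)$ for $Z=Y,Y_1,Y_2$, we get
\begin{align}
[E_{k+1},Y]&=Y_1E_k+Y_2E_{k-1}+Y_3E_{k-2},\label{c1}\\
[E_k,Y_1]&=2Y_2E_{k-1}+3Y_3E_{k-2},\label{c2}\\
[E_{k-1},Y_2]&=3Y_3E_{k-2}.\label{c3}
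\end{align}
Since $f(t)=f+th-t^2e$, formulae (\ref{c1}) and (\ref{c2}) yield
$[E_{k+1},f]=hE_k+\frac12[E_k,h]=(h-k)E_k$.

Now let $E_k=0$. Then $[E_{k+1},f]=0$. Also $(h-k+1)E_{k-1}=[E_k,f]=0$,
so
\[
hE_{k-1}=(k-1)E_{k-1},\qquad E_{k-1}h=-(k-1)E_{k-1}.
\]
Let $Y$ be small and put $A=Y_2E_{k-1}$. By (\ref{c2}) and (\ref{c3}),
$A=-E_{k-1}Y_2$. These two expressions for $A$ give $[h,A]=(2k-2)A$.
But $A$ has $\Gamma$-weight $2k+2$, so $4A=0$ and $A=0$. Then
$Y_3E_{k-2}=0$, by (\ref{c2}) if $p>3$ and because $Y_3=0$ if $p=3$.
Hence the right side of (\ref{c1}) vanishes.
\end{proof}

Fix a coroot $\lambda$ of $H$ with respect to the maximal torus that
preserves the blocks in $V''$. For a $G$-module $M$, let $M_j$ be the
subspace on which $\lambda(s)$ acts as $s^j$, the \emph{level} $j$ of
$M$. The levels are $\Gamma$-submodules, and a reflection in the Weyl
group of $H$ shows that $M_j\cong M_{-j}$. Put
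$\fq=\bigoplus_{j\leq0}\fg_j$. Since $\fg$ is $V\otimes V^*$, $S^2V$, or
$\Lambda^2V$, and $\lambda$ acts trivially on $V'$,
\begin{equation}\label{lev}
\text{for $j\neq0$ the $\Gamma$-module $\fg_j$ is a direct sum of
copies of blocks.}
\end{equation}
Root vectors $X_\alpha$ are taken with respect to a maximal torus of
$G$ containing the images of $\lambda$ and of the diagonal torus of
$\Gamma$. We write $h_\alpha=[X_\alpha,X_{-\alpha}]$, normalized as
usual.

\begin{lemma}\label{gen}
{\rm(i)} The subalgebra generated by $f$ and the fixed elements of
$\fg$ contains all root vectors.

{\rm(ii)} The subalgebra $\fa$ generated by $f$, the fixed elements of
$\fq$, and the small elements of $\fq$ contains all root vectors that
lie in $\fq$.
\end{lemma}

\begin{proof}
(i) A block is generated from its highest weight vector by $f$. So by
(\ref{lev}) the subalgebra contains all $\fg_j$ with $j\neq0$. These
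spaces are normalized by $\fg_0$, hence generate an ideal, and this
ideal contains a root vector. Together with $X_\alpha$ it contains
$h_\alpha$ and, as $p>2$, every $X_\beta$ with $\beta$ not orthogonal to
$\alpha$. The root system is irreducible, so (i) follows.

(ii) Let $\fk\subset\fg_0$ be the subalgebra preserving every block. It
has one direct summand $\fk_W=\mathfrak{gl}(W)$ for each block $W$ in
type $A$ and for each dual pair $W,W^*$ in the other types, and one
summand $\fk_W=\mathfrak{sp}(W)$ or $\mathfrak{so}(W)$ for each
nondegenerate block $W$. Let $e_W,h_W,f_W$ be the components of $e,h,f$
in $\fk_W$. They lie in $\fa$, since $e_W$ is fixed, $h_W=[e_W,f]$, and
$2f_W=[f,h_W]$.

We first show that $[\fk_W,\fk_W]\subset\fa$. If $p=3$ and $\fk_W$ is
symplectic or orthogonal, then $\dim W\leq3$ and $e_W,h_W,f_W$ span
$\fk_W$. Otherwise let $Y\in\fk_W$ be the matrix power $h_W^2$ in the
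linear case and $h_W^3$ in the other two cases. It is small, because
$h_W(t)=h_W-2te_W$. Let $\dim W=a+1$. The matrix $e_W$ has one nonzero
entry leading from weight $i-1$ to weight $i+1$ for each
$i=a-1,a-3,\dots,1-a$, and these $i$ are distinct modulo $p$. The
operator $\ad Y$ multiplies this entry by $4i$ in the linear case, where
the simple roots correspond to the numbers $i$. It multiplies it by
$6i^2+2$ in the other cases, where the simple roots correspond to the
sets $\{\pm i\}$. Hence the components of $e_W$ in the eigenspaces of
$\ad Y$ are the simple root vectors of $\fk_W$, which therefore lie in
$\fa$. In the same way $f_W$ gives the opposite root vectors. As $p>2$,
these vectors generate $[\fk_W,\fk_W]$.

Next expand $V\otimes V^*$, $S^2V$, or $\Lambda^2V$ in terms of the
blocks. This writes $\fq$ as the direct sum of $\fk$ and of pieces of
two kinds: tensor products of two blocks (or their duals) belonging to
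different summands of $\fk$, and spaces $S^2W$ or $\Lambda^2W$ with $W$
isotropic. Each nonzero piece is irreducible under $[\fk,\fk]$. It is
also $\Gamma$-stable, so it contains a nonzero fixed element, and
therefore lies in $\fa$. The subalgebra generated by $[\fk,\fk]$ and the
pieces is normalized by $\fk$. Thus it is an ideal of $\fq$ with
abelian quotient, and it contains $[h_\alpha,X_\alpha]=2X_\alpha$
whenever $X_\alpha\in\fq$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mp}]
Order the weights of $G$ lexicographically, comparing first the level
and then the $\Gamma$-weight, and refine this to a total order
compatible with addition. For the resulting positive system, all
negative root vectors lie in $\fq$. Let $v\in M$ be a highest weight
vector for this system. Its level is positive, since $M$ is nontrivial,
and $E_kv=0$ for all $k>0$ by the choice of the order. Put
$N=M/\bigoplus_{j\leq0}M_j$; both $\Gamma$ and $\fq$ act on $N$. By
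(F2), the negative root vectors generate $M$ from $v$. Consequently:
\begin{itemize}
\item[$(*)$] if $E_{k+1}$ commutes with the negative root vectors on $M$
(or on $N$), then it vanishes on $M$ (respectively, on $N$).
\end{itemize}

\emph{Step 1. If $0\leq k<n$, then $E_kM$ has at least two
$\Gamma$-weights.}

The $\Gamma$-module $M$ is self-dual. Indeed, either $M^*\cong M$ over
$G$, or $G$ has type $A$ or $D$ and $M^*$ is the twist of $M$ by an
outer automorphism, which can be chosen to centralize the image of
$\Gamma$. In type $A$ take the inverse adjoint with respect to a
nondegenerate $\Gamma$-invariant bilinear form on $V$. In type $D$ take
conjugation by the reflection in a nonisotropic vector of $V''$.

Suppose that $E_kM$ has at most one $\Gamma$-weight. If $E_k$ is nonzero
from weight $s-2k$ to weight $s$, then by duality it is nonzero from
weight $-s$ to weight $2k-s$, which forces $s=k$. So in any case
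$(h-k)E_k=0$, and $E_{k+1}$ commutes with $f$ by Lemma~\ref{comm}. Now
Lemma~\ref{gen}(i) and $(*)$ give $E_{k+1}M=0$. Repeating the argument,
we reach $E_nM=0$, contrary to (\ref{top}). This completes Step~1 and,
with (\ref{top}), proves the first assertion of the proposition.

\emph{Step 2. If $0\leq k\leq\max\{0,n-c_x\}$, then $E_kM\not\subset M_0$.}

Suppose that $E_kM\subset M_0$. Then $E_kN=0$; in particular $k>0$. By
Lemma~\ref{comm}, Lemma~\ref{gen}(ii), and $(*)$, we get $E_{k+1}N=0$,
and by induction $E_iN=0$ for all $i\geq k$. By (\ref{top}), all
$\Gamma$-weights of $N$ are less than $k$. The same then holds for every
$M_j$ with $j\neq0$. Since $v$ has positive level, the
Poincar\'e--Birkhoff--Witt theorem, with the root vectors of negative
level written on the left, gives
\[
M_0=\sum_{j>0}\fg_{-j}M_j .
\]
By (\ref{lev}), the $\Gamma$-weights of these $\fg_{-j}$ are at most
$c_x$. Hence $n<k+c_x$, a contradiction.

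Finally, let $k$ be as in Step~2; then $k<n$. The space $E_kM$ is the
direct sum of its $\Gamma$-weight spaces, and each of them is an
$H$-module. One has dimension at least $d$, by Step~2 and (\ref{dim}).
Another is nonzero, by Step~1. So $\dim E_kM>d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
The Frobenius images of $x$ have the same Jordan form on $V$ as $x$. By
(F1) they are conjugate to $x$ in $G$; in the orthogonal case note that
$x$ commutes with a reflection. So by (F3) the Jordan form of $\phi(x)$
is that of $x$ on a product $M=M^1\otimes\dots\otimes M^s$ of nontrivial
$p$-restricted irreducible modules, whose largest $\Gamma$-weights $n_i$
satisfy $\sum n_i=\sigma_x(\om)\geq p-1+c_x$. Hence there are
nonnegative integers $k_i$ with
\[
k_1+\dots+k_s=p-1,\qquad k_1\leq\max\{0,n_1-c_x\},\qquad
k_i\leq n_i\quad(i>1).
\]
By Proposition~\ref{mp}, for each $i>1$ there is a $\Gamma$-weight
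vector $u_i\in M^i$ with $E_{k_i}u_i\neq0$. For $u\in M^1$ we have
\[
E_{p-1}(u\otimes u_2\otimes\dots\otimes u_s)=
\sum_{j_1+\dots+j_s=p-1}
E_{j_1}u\otimes E_{j_2}u_2\otimes\dots\otimes E_{j_s}u_s .
\]
Project each factor $M^i$, $i>1$, onto the $\Gamma$-weight space
containing $E_{k_i}u_i$. Only the term with all $j_i=k_i$ survives.
Therefore, by (\ref{rank}) and Proposition~\ref{mp},
\[
\dim(x-1)^{p-1}M\geq\dim E_{p-1}M\geq\dim E_{k_1}M^1>d .
\]
The left side is the number of Jordan blocks of size $p$.
\end{proof}

\begin{remark}
{\rm Lemma~\ref{gen}(ii) and $(*)$ for $M$ remain valid when $V''=0$ and
$\lambda$ is trivial, so that $\fq=\fg$. With Lemma~\ref{comm} and
(\ref{top}) they show that $E_kM\neq0$ for all $k\leq n$, where $x$ is
now any element of order $p$ in $G$ and $n$ is the largest
$\Gamma$-weight of a $p$-restricted irreducible module $M$. Since
$(x-1)^{n+1}M=0$, it follows from (\ref{rank}) that the minimal
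polynomial of $x$ on $M$ has degree $\min\{p,n+1\}$. Thus the same
argument recovers the formula of \cite{Su96} for these modules.}
\end{remark}

\end{document}
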